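\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\I}{\mathcal{I}}
\newcommand{\nv}{\hat{\mathbf n}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}

\title{Triangle or two L's for the Einstein Telescope:\\ bounds independent of waveform and population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The geometries proposed for the Einstein Telescope, a 10~km triangle and a pair of 15~km L-shaped detectors (2L), have been ranked by simulating chosen populations with chosen waveforms. We derive bounds on their relative performance that do not depend on these choices. In the Fisher approximation, they hold for every short signal and every isotropic, mirror-symmetric population, and they include the time delay between the sites and the curvature of the Earth. They cover sky and volume localization, with all other parameters marginalized, and any parameter of a source of known position. Suppose that the longer arms lower the noise power by a factor of at least 1.9. Then the 2L at its reference angle of $42.5^\circ$ has at least 1.75 times as many golden events as the triangle on each of these metrics. At $33^\circ$ it still has at least 1.3 times as many, and it is also more sensitive than the triangle to an isotropic stochastic background at all frequencies below 40~Hz. For sources of known position, we further show that the 2L at $45^\circ$ collects at least 87\% of the information available to any network of the same total sensitivity.
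\end{abstract}

\section{Introduction}

The Einstein Telescope (ET)~\cite{Punturo} could be built as a triangle at one site or as two L-shaped detectors at distant sites. Branchesi, Maggiore et al.~\cite{CoBA} compared six such geometries on simulated catalogs of compact binaries. They found that a 15~km 2L with a relative orientation close to $45^\circ$ improves on the 10~km triangle by factors of 2--3 on most metrics. The exception was the sensitivity to stochastic backgrounds, which this orientation strongly suppresses.

Later work has added full Bayesian inference~\cite{Santoliquido} and has examined the duty cycle~\cite{Negri}, the baseline~\cite{Iacovelli} and the orientation~\cite{Ebersold,Christensen}. Closest to our subject are the study of Bruno, Oswald and De Lillo~\cite{Bruno} and the recent Geometry Comparison Report~\cite{Report}. Both find that an angle near $30^\circ$ is a good compromise between binaries and backgrounds. For binaries, all these results are numerical and refer to particular source models. The geometry, however, will be fixed for decades, and must also serve sources and parameters that no present catalog contains.

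Our aim is to determine how much of the comparison can be proved for all sources at once. We obtain explicit lower bounds on the performance of the 2L relative to the triangle, for every angle between $30^\circ$ and $45^\circ$. The waveform may include higher modes, precession, eccentricity, and any number of further parameters. The bounds single out a configuration that is guaranteed to beat the triangle on the binary metrics considered and on low-frequency backgrounds at the same time.

Several ingredients are known. The equivalence of a triangle to two co-located L's is found in~\cite{Cutler98,Freise}. The reduction of a network to a $2\times2$ matrix, at fixed source direction, is due to Cutler and Flanagan~\cite{CF} (see also~\cite{Klimenko}). Analytic expressions for the localization of individual events are given in~\cite{WenChen,Fairhurst}. Combining symmetry with the concavity of information is a classical method in experimental design~\cite{Pukelsheim}, and the description of a traceless tensor by a quartic form is standard~\cite{Penrose}. To our knowledge, the resulting waveform-independent bounds are new, as is the treatment of the baseline and of the curvature on which they rest.

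The paper is organized as follows. Section~\ref{sec:geom} defines the geometries and the metrics. Section~\ref{sec:cbc} deals with compact binaries and Section~\ref{sec:stoch} with stochastic backgrounds. The results are combined in Section~\ref{sec:sum}, where we also discuss what they leave open. Two appendices contain the geometric estimates.

\section{Detector geometries and figures of merit}\label{sec:geom}

We use the long-wavelength response, and we consider signals short enough that the Earth's rotation can be neglected, as is the case for most binary black holes (BBHs). The signal in detector $I$ is
\begin{equation}
s_I(t)=\frac1{d_L}\sum_{A=+,\times}F_{IA}(\nv,\psi)\,h_A\big(t-t_c-\tau_I(\nv);\lambda\big).
\end{equation}
Here $\nv=(\theta,\phi)$ is the source direction, $\psi$ the polarization angle, $t_c$ the arrival time at the first detector, and $\tau_I$ the delay. The vector $\lambda$ contains all the other detector-frame parameters, including the inclination. The functions $h_A$ are arbitrary, provided that the Fisher matrix $\Gamma$ exists. Its quadratic form is $\sum_I\|\delta s_I\|^2$, in the usual noise-weighted norm.

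The noise is stationary, Gaussian and independent between detectors. Each L has spectral density $S_L$, each detector of the triangle has $S_\Delta$, and we assume that over the band of the signal
\begin{equation}\label{k}
S_\Delta(f)\ge k\,S_L(f).
\end{equation}
Strain noise inversely proportional to the arm length gives $k=9/4$. A more realistic figure can be read from App.~C of~\cite{CoBA}, where the 15~km and 10~km triangles detect 759 and 282 BBHs with signal-to-noise ratio (SNR) above 200. This corresponds to a band-averaged value $(759/282)^{2/3}\simeq1.9$. We keep $k$ general and use these two values as examples.

Let $\eta$ be the angle between the verticals at the two sites. The detectors have orientations $\alpha_{1,2}=\bar\alpha\pm\beta/2$ with respect to the great circle joining them. The mean orientation $\bar\alpha$ is arbitrary. We define
\begin{equation}
a=\tan\frac\eta4,\qquad \epsilon=\frac{16a^2}{\sin^22\beta},\qquad g=\frac{8k}{9}\sin^22\beta,
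\end{equation}
and we assume $30^\circ\le\beta\le45^\circ$ and $a\le1/20$. The latter allows a chord of up to 1270~km, which covers every pair of candidate sites mentioned in~\cite{CoBA}. For Sardinia and Meuse--Rhine the chord is 1165~km and $a<0.046$. The misaligned 2L of~\cite{CoBA,Report} has $\beta\simeq42.5^\circ$.

Two auxiliary networks will be useful. The \emph{flat pair} has the same orientations as the 2L, but its detectors are co-located and coplanar. The \emph{ideal pair} is the flat pair with $\beta=45^\circ$. A horizontal L with orientation $\alpha$ has detector tensor $D_\alpha=D_0\cos2\alpha+D_{45^\circ}\sin2\alpha$. If $G_\alpha$ is its Fisher matrix, it follows that
\begin{equation}\label{flat}
\Gamma^{\rm flat}=2\cos^2\!\beta\;G_{\bar\alpha}+2\sin^2\!\beta\;G_{\bar\alpha+45^\circ},\qquad
\Gamma^{\rm id}=G_{\bar\alpha}+G_{\bar\alpha+45^\circ},
\end{equation}
and $\Gamma^{\rm id}$ does not depend on $\bar\alpha$. The triangle has tensors $(\sqrt3/2)D_\alpha$ with $\alpha=0,120^\circ,240^\circ$. Hence, in the sense of quadratic forms,
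\begin{equation}\label{tri}
\Gamma^\Delta\le\frac9{8k}\,\Gamma^{\rm id},
\end{equation}
with equality if (\ref{k}) is an equality.

We now choose $m$ parameters of interest and marginalize over the others. The marginal Fisher matrix $\Gamma_{\rm marg}$ is obtained by minimizing the quadratic form $\Gamma$ over the variations of the other parameters. We define the information
\begin{equation}
\I(\Gamma)=(\det\Gamma_{\rm marg})^{1/m}.
\end{equation}
This function is nondecreasing and homogeneous of degree one. It is also superadditive, since both the minimization and $\det^{1/m}$ are (the latter by Minkowski's determinant inequality). We consider three cases.
\begin{itemize}
\item \textbf{Known position.} The direction is fixed, for instance by a counterpart, and the parameters of interest are arbitrary. For $m=1$, $\I$ is the inverse variance.
\item \textbf{Sky localization.} The parameters of interest are two orthonormal coordinates of $\nv$, and $\Delta\Omega_{90\%}=2\pi\ln10/\I$.
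\item \textbf{Volume localization.} They are $\nv$ and $\ln d_L$. Then $\I^{-3/2}$ is proportional to the volume of the error ellipsoid divided by $d_L^3$.
\end{itemize}

Our figures of merit are $M_p=\av{\I^p}$, for $p=1$ and $p=3/2$. The average is taken at $d_L=1$ and fixed $\lambda$, uniformly over $\nv$ and $\psi$, and over the source and its mirror image $(h_+,-h_\times)$. Since $\I\propto d_L^{-2}$, the expected information summed over all sources is proportional to $M_1$, whatever their radial distribution. The condition $\I\ge\I_*$ holds out to a distance proportional to $\I^{1/2}$. The number of \emph{golden events}, by which we mean this count for a threshold high enough that the sources are uniform in Euclidean volume, is therefore proportional to $M_{3/2}$. All our inequalities hold at each $\lambda$, so they can be integrated over any isotropic, mirror-symmetric population.

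\section{Coalescence of compact binaries}\label{sec:cbc}

In this section we prove that, for every waveform and for $p=1,3/2$,
\begin{align}
\text{known position:}\quad& M_p^{\rm 2L}\ \ge\ 0.9\,\big[g\,(1-16a^2)\big]^p\,M_p^\Delta,\label{main1}\\
\text{sky localization:}\quad& M_p^{\rm 2L}\ \ge\ g^p\,(1+2.71\epsilon)^{-(p+1)/2}\,M_p^\Delta,\label{main2}\\
\text{volume localization:}\quad& M_{3/2}^{\rm 2L}\ \ge\ 0.966\,g^{3/2}\,(1+3.71\epsilon)^{-3/2}\,M_{3/2}^\Delta.\label{main3}
\end{align}
By (\ref{tri}), it is enough to compare the 2L with the ideal pair.

\subsection{Effect of the misalignment angle}

We start from a matrix inequality. Let $G_1,G_2$ be positive semidefinite and $\kappa_1\ge\kappa_2\ge0$. Put $\Gamma_+=\kappa_1G_1+\kappa_2G_2$ and $\Gamma_-=\kappa_2G_1+\kappa_1G_2$, and write $\I_\pm=\I(\Gamma_\pm)$ and $\I_0=\I(G_1+G_2)$. Then, for $p\ge1$,
\begin{align}
\sqrt{\I_+\I_-}&\ge H\,\I_0,\qquad H=\frac{2\kappa_1\kappa_2}{\kappa_1+\kappa_2},\label{low}\\
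\I_+^p+\I_-^p&\le(\kappa_1^p+\kappa_2^p)\,\I_0^p.\label{up}
\end{align}

To prove (\ref{low}) we may take $\kappa_2>0$ and $G_{1,2}$ positive definite. The general case follows by adding a small multiple of the identity and letting it decrease to zero. Choose a basis in which $G_1+G_2$ is the identity and $G_1$ is diagonal, with entries $t\in[0,1]$. The entries of $\Gamma_+^{-1}+\Gamma_-^{-1}$ are
\[
\frac1{\kappa_1t+\kappa_2(1-t)}+\frac1{\kappa_2t+\kappa_1(1-t)}\le\frac1{\kappa_1}+\frac1{\kappa_2},
\]
by convexity in $t$. Thus $\Gamma_+^{-1}+\Gamma_-^{-1}\le(2/H)(G_1+G_2)^{-1}$ in any basis. We restrict to the block of interest and apply Minkowski's inequality, which gives $1/\I_++1/\I_-\le2/(H\I_0)$. Eq.~(\ref{low}) follows, since the geometric mean is at least the harmonic mean.

For (\ref{up}), monotonicity gives $\I_\pm\le\kappa_1\I_0$, and superadditivity gives $\I_++\I_-\le(\kappa_1+\kappa_2)\I_0$. Under these constraints $\I_+^p+\I_-^p$ is largest at the vertex $(\kappa_1\I_0,\kappa_2\I_0)$.

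We first apply this to (\ref{flat}), for which $H=\sin^22\beta$. Rotating the source by $45^\circ$ about the vertical exchanges $G_{\bar\alpha}$ and $G_{\bar\alpha+45^\circ}$, while $\I^{\rm id}$ does not depend on $\phi$. Averaging over $\phi$ at fixed $\theta$ and $\psi$, we obtain
\begin{equation}\label{angle}
\exp\av{\ln\I^{\rm flat}}_\phi\ \ge\ \sin^22\beta\;\I^{\rm id}.
\end{equation}
\emph{For the flat pair, moving from $45^\circ$ to $\beta$ preserves at least a fraction $\sin^32\beta$ of the golden events, for every waveform and every set of parameters.} At $30^\circ$ the count falls by at most a factor 1.54. This is close to the largest reduction, about 1.5, found numerically in~\cite{Bruno}, although that figure refers to long signals and separated sites.

\subsection{Sources of known position}\label{sec:known}

At fixed $\nv$ the delays drop out of $\Gamma$. Let $\kappa_1\ge\kappa_2$ be the eigenvalues of $F^TF$. In the polarization frame that diagonalizes this matrix~\cite{CF}, we have $\Gamma=\kappa_1G_1+\kappa_2G_2$, where $G_{1,2}$ are the Gram matrices of the derivatives of the two polarizations. The shift $\psi\to\psi+45^\circ$ exchanges $G_1$ and $G_2$. Their sum depends neither on $\psi$ nor on the network. Eqs.~(\ref{low}) and (\ref{up}) then give
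\begin{equation}\label{sand}
L_p\,\I_0^p\le M_p\le U_p\,\I_0^p,\qquad L_p=\av{H^p},\qquad U_p=\tfrac12\av{\kappa_1^p+\kappa_2^p}.
\end{equation}
This holds for any number of detectors with a common noise spectrum, at any sites. The waveform enters only through $\I_0$, which cancels when two networks are compared.

Write $\mu=\cos\theta$ and $s=(1+\mu^2)/2$. For the ideal pair $\kappa_1=s^2$ and $\kappa_2=\mu^2$, see (\ref{Fid}), so that $U_1^{\rm id}=2/5$, $U_{3/2}^{\rm id}=83/280$, and
\begin{equation}
H^{\rm id}=\mu^2+\frac{\mu^2(1-\mu^2)^2}{1+6\mu^2+\mu^4}.
\end{equation}
Integration by partial fractions gives $L_1^{\rm id}=\pi(7\sqrt2-5)/2-22/3>0.3627$. For $p=3/2$ we use $(\mu^2+X)^{3/2}\ge|\mu|^3+\frac32|\mu|X$, and then the Cauchy--Schwarz inequality:
\begin{equation}
L_{3/2}^{\rm id}\ge\frac14+\frac34\int_0^1\frac{t(1-t)^2\,dt}{1+6t+t^2}\ge\frac14+\frac34\,\frac{(1/12)^2}{3/10}=\frac{77}{288}.
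\end{equation}
In both cases $L_p^{\rm id}>0.9\,U_p^{\rm id}$, so the interval (\ref{sand}) is only 10\% wide. In App.~\ref{app:A} we show that, on the curved Earth,
\begin{equation}\label{Lcurved}
L_p^{\rm 2L}\ge\big[(1-16a^2)\sin^22\beta\big]^p\,L_p^{\rm id}.
\end{equation}
Together with (\ref{sand}) and (\ref{tri}), this proves (\ref{main1}).

The upper bound also shows how little can be gained from other geometries. The quantity $U_1$ is half the mean antenna power, so it equals $2/5$ for every network with the sky-averaged ${\rm SNR}^2$ of two L's. For $a<0.046$ we have $L_1^{\rm 2L}/U_1>0.87\sin^22\beta$. \emph{For sources of known position, the 2L collects at least a fraction $0.87\sin^22\beta$ of the information of any network with the same total sensitivity and noise shape, whatever its sites, orientations and number of detectors.}

A second consequence concerns the 15~km triangle, for which $S_\Delta=S_L$. For any two L's, the power $P=\kappa_1+\kappa_2$ has $\av P=4/5$ and $\av{P^2}\le32/35$ (App.~\ref{app:A}). Hence $U_{3/2}\le\frac12(\av P\av{P^2})^{1/2}<0.428$, and
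\begin{equation}
M_{3/2}^{\rm 2L}/M_{3/2}^{\Delta}\le(8/9)^{3/2}\times0.428\times288/77<1.35.
\end{equation}
A duty cycle of 85\% can raise this bound at most to $1.35/0.85^3<2.2$. Ref.~\cite{CoBA} found a ratio of 2.6 for BBHs with distance measured to 1\%. Within our approximations, such a gain cannot come only from a better separation of the polarizations at fixed direction. It must involve the marginalization over the direction.

Finally, (\ref{main1}) extends to intrinsic parameters, such as masses and spins, when $\nv$ is marginalized, at the price of one waveform-dependent constant. Let $\Pi$ project orthogonally to $h_+,h_\times,\dot h_+,\dot h_\times$. It removes the variations due to $\nv$, and $\|\delta s_I\|\ge\|\Pi\,\delta s_I\|$. The lower bound in (\ref{sand}) then holds with $\I_0$ replaced by the value $\I_0^\Pi$ computed from the projected derivatives. The upper bound remains valid. The right-hand side of (\ref{main1}) is therefore multiplied by $(\I_0^\Pi/\I_0)^p$, which does not depend on the network.

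\subsection{Sky and volume localization}

For localization the 2L differs from the flat pair in two ways: its detectors are separated, and their planes are tilted. We remove these differences one at a time.

\subsubsection{The baseline}

A time delay is correlated with the phase, and it need not improve the localization of a given event. It does help on average. To see this, keep the detector tensors fixed and vary the baseline vector $\mathbf b$. After undoing the time shift in the second detector, which preserves norms, the derivatives of the network signal are
\begin{equation}
\partial_j\mathbf s\big|_{\mathbf b}=\partial_j\mathbf s\big|_{0}-(0,\dot s_2)\,\partial_j\tau_2 .
\end{equation}
The last term is linear in $\mathbf b$ and is present only for the two sky coordinates. The span of the derivatives with respect to the marginalized parameters is therefore independent of $\mathbf b$.

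Project the $m$ derivatives of interest orthogonally to this span. Then $\I^{m/2}$ is the norm of their exterior product. All the terms that contain $\mathbf b$ are proportional to one vector, so this product is affine in $\mathbf b$. It follows that $\I^p$ is convex in $\mathbf b$ whenever $p\ge m/2$.

The inversion $\nv\to-\nv$, $h_\times\to-h_\times$ leaves the signal unchanged except for the sign of the delay. Thus $M_p$ is also even in $\mathbf b$, and it is smallest at $\mathbf b=0$. \emph{At fixed detector tensors, lengthening the baseline never reduces the number of well-localized golden events.} We may therefore set $\mathbf b=0$ in proving (\ref{main2}) and (\ref{main3}).

\subsubsection{The curvature of the Earth}

The tilt moves the directions in which the Fisher matrix is singular, so a comparison at equal $\nv$ is not useful. We instead compare sources that produce the same signal in the two networks.

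As recalled in App.~\ref{app:A}, $(\nv,\psi)$ can be represented by a unit spinor $\xi=(x,y)$, and the complex patterns $z_I=F_{I+}+iF_{I\times}$ can be written as
\begin{equation}\label{uv}
z_I=e^{2i\alpha_I}u(\xi)+e^{-2i\alpha_I}v(\xi),
\end{equation}
where $u$ and $v$ are quartic forms. For the flat pair they are $u_0=x^4$ and $v_0=y^4$. The ratio $R=v/u$ is a conformal map of degree four from the sky to the Riemann sphere. We denote by $|R'|$ its stretching factor per unit angle. For the flat pair,
\begin{equation}
R_0=\sigma^2e^{4i\phi},\qquad \sigma=\frac{1-\mu}{1+\mu}.
\end{equation}

At zero baseline the signal depends on $(\nv,\psi,d_L)$ only through $R$ and $Z=u/d_L$. In the coordinates $(R,\ln|Z|,\arg Z,t_c,\lambda)$, the tilted and the flat networks therefore have the same Fisher matrix, which is proportional to $|Z|^2$. The Jacobian from $\nv$ to $R$ is $|R'|^2$, and so is the Jacobian from $(\nv,\ln d_L)$ to $(R,\ln|Z|)$. An average over $\psi$ is an average over $\arg Z$. For both networks we thus have
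\begin{equation}
\av{\I^p}_\psi=|R'|^{4p/m}\,|u|^{2p}\,\Phi(R),
\end{equation}
with the same function $\Phi\ge0$, which contains all the dependence on the waveform.

We now use $R$ as the integration variable. Let $\xi_1,\dots,\xi_4$ be the four directions with a given $R$, and put $r=2p/m-1$. Then
\begin{equation}\label{sum4}
M_p=\frac1{4\pi}\int d^2R\;\Phi(R)\sum_{j=1}^4|R'(\xi_j)|^{2r}\,|u(\xi_j)|^{2p}.
\end{equation}
For the flat pair the four terms are equal. For the tilted pair their sum is at least four times their geometric mean. Let $\Lambda(R)$ be this geometric mean divided by its flat value. We obtain
\begin{equation}\label{transfer}
M_p^{\rm 2L}\ge\av{\Lambda(R_0)\,(\I^{\rm flat})^p}.
\end{equation}

The geometric mean is a symmetric function of the roots of $v-Ru$, so it can be estimated without finding them. In App.~\ref{app:B} we prove that
\begin{equation}\label{Lam}
\exp\av{\ln\Lambda(R_0)}_\phi\ge\big[1+E(|\mu|)\big]^{-(p-r/2)},
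\end{equation}
where
\begin{equation}\label{E}
E(\mu)=\epsilon\,\big[1.009\,W(\mu)+0.253\,s\big]+\frac{a^8}{\sigma^3},\qquad
W(\mu)=s\,\frac{1+14\mu^2+\mu^4}{(1-\mu^2)^2}.
\end{equation}
The function $E$ is increasing on $[0,1)$. In (\ref{transfer}) we bound the mean over $\phi$ by the geometric mean, and use (\ref{angle}) and (\ref{Lam}). This gives
\begin{equation}\label{almost}
M_p^{\rm 2L}\ge\sin^{2p}2\beta\;\av{(1+E)^{-(p-r/2)}\,(\I^{\rm id})^p}.
\end{equation}

The correction $E$ is large only near the zenith and the nadir. We next show that no waveform can concentrate $\I^{\rm id}$ there. If $O(\chi)$ is the rotation matrix by an angle $\chi$, the ideal pair has
\begin{equation}\label{Fid}
F=O(2\phi)\,{\rm diag}(s,\mu)\,O(2\psi).
\end{equation}
At $d_L=1$, write the variation of $F/d_L$ as $O(2\phi)\,{\rm diag}(s,\mu)\,X\,O(2\psi)$, which defines a real $2\times2$ matrix $X$. Differentiation gives
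\begin{equation}
X_{22}-X_{11}=\frac{1-\mu^2}{2s\mu}\,\delta\mu,\qquad
X_{12}+X_{21}=\frac{(1-\mu^2)^2}{2s\mu}\,\delta\phi,\qquad
X_{11}=\frac\mu s\,\delta\mu-\delta\ln d_L .
\end{equation}
The first $m$ of these combinations can serve as the parameters of interest. In both cases the modulus of the Jacobian is $w/\mu^2$, with
\begin{equation}
w(\mu)=\frac{(1-\mu^2)^3}{(1+\mu^2)^2}.
\end{equation}
In terms of the two-component signal $Y=XO(2\psi)h+O(2\psi)\delta h$, the Fisher form is
\[
\mu^2\big[(s/\mu)^2\,\|Y_1\|^2+\|Y_2\|^2\big].
\]
As a form in $(X,\delta t_c,\delta\lambda)$, the bracket depends on the direction only through $s/|\mu|$, which decreases with $|\mu|$. Since $\I$ is monotone,
\begin{equation}\label{mono}
(\I^{\rm id})^{m/2}=|\mu|^{m-2}\,w(\mu)\,K_m(|\mu|,\psi),\qquad K_m\ \text{nonincreasing in }|\mu|.
\end{equation}

Chebyshev's integral inequality states that two nonincreasing functions have nonnegative covariance under any weight. For sky localization, (\ref{mono}) shows that $(\I^{\rm id})^p/w$ is nonincreasing. Denote by $\av{\cdot}_w$ the mean on $[0,1]$ with weight $w$. Applying the inequalities of Chebyshev and Jensen to (\ref{almost}), we find
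\begin{equation}
M_p^{\rm 2L}\ge\sin^{2p}2\beta\;\big(1+\av E_w\big)^{-(p+1)/2}\,M_p^{\rm id}.
\end{equation}
The integrals are elementary:
\begin{equation}
\int_0^1w\,d\mu=\frac{20}3-2\pi,\qquad\int_0^1wW\,d\mu=\frac{52}5-3\pi,\qquad\int_0^1ws\,d\mu=\pi-\frac{44}{15}.
\end{equation}
They give $\av W_w<2.544$ and $\av s_w<0.544$. Since $w/\sigma^3\le16$, the last term of (\ref{E}) contributes less than $10^{-6}\epsilon$. Hence $\av E_w\le2.71\epsilon$, which proves (\ref{main2}).

For volume localization the same argument applies with the weight $\mu w$. After Chebyshev's inequality we discard the range $\mu^2>1/2$, and apply Jensen's inequality to the rest. We have
\begin{gather*}
2\int_0^1\mu w\,d\mu=\frac{17}2-12\ln2,\qquad
2\int_0^{1/\sqrt2}\mu w\,d\mu=\frac{121}{24}-12\ln\frac32,\\
2\int_0^{1/\sqrt2}\mu wW\,d\mu=\frac{263}{48}-12\ln\frac32 .
\end{gather*}
The retained range carries more than 0.966 of the weight. On it the mean of $W$ is below 3.485, while $s\le3/4$ and $\sigma^{-3}<200$. The mean of $E$ is therefore at most $3.71\epsilon$, which proves (\ref{main3}).

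\subsection{Effect of the duty cycle}\label{sec:duty}

Let each detector operate independently for a fraction $\varrho$ of the time, as in~\cite{CoBA}. The 2L retains at least a fraction $\varrho^2$ of $M_p$.

With two detectors of the triangle operating, (\ref{tri}) is replaced by $\Gamma^\Delta\le(9/8k)(G_\alpha+\frac13G_{\alpha+45^\circ})$ for a suitable $\alpha$. With one, it is replaced by $\Gamma^\Delta\le(9/8k)\frac23G_\alpha$. By (\ref{up}), our upper bound on $M_p^\Delta$ is multiplied in these two cases by $(1+3^{-p})/2\le2/3$ and by $(2/3)^p/2\le1/3$. On averaging over time, it is multiplied by at most
\[
\varrho^3+2\varrho^2(1-\varrho)+\varrho(1-\varrho)^2=\varrho .
\]
\emph{Eqs.~(\ref{main1})--(\ref{main3}) therefore remain valid with an extra factor $\varrho$ on the right-hand side.}

\section{Stochastic backgrounds}\label{sec:stoch}

In a cross-correlation search for a weak, isotropic and unpolarized background, each pair of detectors contributes to ${\rm SNR}^2$ in proportion to $\gamma^2/S^2$ at each frequency, where $\gamma$ is the overlap reduction function. The triangle has three pairs with $\gamma=-3/8$. The ratio of the SNRs in a frequency bin thus satisfies
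\begin{equation}
\frac{{\rm SNR}_{\rm 2L}}{{\rm SNR}_\Delta}\ge\frac{8k}{3\sqrt3}\,|\gamma_{\rm 2L}(f)|.
\end{equation}
The duty cycle affects all pairs equally and cancels.

We use the closed form of $\gamma$ due to Flanagan~\cite{Flanagan}, as given in eqs.~(22)--(24) of~\cite{Seto}. With $t=\sin^2(\eta/2)$, it reads
\begin{align}
\gamma_{\rm 2L}={}&(1-t)^2\Big(j_0+\frac57j_2+\frac3{112}j_4\Big)\cos2\beta\nonumber\\
&+\Big[t^2j_0-\frac{15t-5t^2}7\,j_2+\Big(\frac5{16}-\frac{15t}{56}+\frac{3t^2}{112}\Big)j_4\Big]\cos4\bar\alpha .
\end{align}
The spherical Bessel functions have argument $\hat f=2\pi f|\mathbf b|/c$.

For $|\mathbf b|\le1165$~km and $f\le40$~Hz we have $t<0.0084$ and $\hat f<1$. The alternating power series of the $j_n$ then give $j_0+\frac57j_2\ge1-\frac5{42}\hat f^2$, together with $0\le j_2\le1/15$ and $0\le j_4\le1/945$. The square bracket is smaller than 0.002 in modulus. We conclude that, for every $\bar\alpha$,
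\begin{equation}\label{main4}
\frac{{\rm SNR}_{\rm 2L}}{{\rm SNR}_\Delta}\ge\frac{8k}{3\sqrt3}\,\big(0.866\cos2\beta-0.002\big),\qquad f\le40~{\rm Hz}.
\end{equation}
This holds bin by bin, so it also holds for the SNR accumulated below 40~Hz by a background of any spectrum. \emph{The gain for backgrounds is of first order in $\cos2\beta$, whereas the bounds for binaries decrease only at second order.}

\section{Summary}\label{sec:sum}

\subsection{Comparison of the two geometries}

Table~\ref{tab} evaluates eqs.~(\ref{main1})--(\ref{main3}) and (\ref{main4}). As a check on their size, the simulation in~\cite{CoBA} finds 2124 BBHs per year localized to $10~{\rm deg}^2$ by the misaligned 2L, against 914 for the triangle, a ratio of 2.3. For $k=1.9$ and the same 85\% duty cycle, we guarantee a ratio of golden events of at least 1.65 for every waveform.

\begin{table}[t]
\centering
\begin{tabular}{|c|c||c|c|c|c|c||c|}
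\hline
 & & \multicolumn{2}{c|}{Known position} & \multicolumn{2}{c|}{Sky} & Volume & Background\\
$k$ & $\beta$ & $M_1$ & $M_{3/2}$ & $M_1$ & $M_{3/2}$ & $M_{3/2}$ & SNR, $f\le40$~Hz\\
\hline\hline
 & $42.5^\circ$ & 1.45 & 1.85 & 1.53 & 1.94 & 1.75 & 0.21\\
1.9 & $33^\circ$ & 1.22 & 1.43 & 1.26 & 1.46 & 1.30 & 1.02\\
 & $30^\circ$ & 1.10 & 1.21 & 1.12 & 1.23 & 1.09 & 1.26\\
\hline
 & $42.5^\circ$ & 1.72 & 2.38 & 1.81 & 2.50 & 2.25 & 0.25\\
9/4 & $33^\circ$ & 1.45 & 1.84 & 1.50 & 1.89 & 1.68 & 1.21\\
 & $30^\circ$ & 1.30 & 1.57 & 1.33 & 1.59 & 1.40 & 1.49\\
\hline
\end{tabular}
\caption{\small Lower bounds on the performance of the Sardinia--Meuse--Rhine 2L divided by that of the triangle, rounded down. $M_1$ measures the summed information and $M_{3/2}$ the number of golden events. For a duty cycle $\varrho$, the five columns for binaries are to be multiplied by $\varrho$.}
\label{tab}
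\end{table}

Under the assumptions of Section~\ref{sec:geom}, three statements follow.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\em 1. The advantage of the misaligned 2L does not depend on the source model. For $k\ge1.9$ and all detectors operating, it has at least 1.75 times as many golden events as the triangle for sky localization, for volume localization, and for any parameter of a source of known position.}}

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\em 2. For $k\ge1.86$, the 2L at $33^\circ$ is better than the triangle on all these metrics and also for isotropic backgrounds below 40~Hz. This holds with an 85\% duty cycle and for any mean orientation of the arms.}}

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{\em 3. For sources of known position, the 2L collects at least 87\% of the information of the best network of equal total sensitivity when $\beta=45^\circ$, and at least 73\% when $\beta=33^\circ$.}}

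\subsection{Conclusions}

For the metrics above, the ranking found in~\cite{CoBA} follows from geometry alone. Its exception, the stochastic background, can be removed below 40~Hz by turning one detector by about ten degrees. This turns the compromise suggested by simulations~\cite{Ebersold,Bruno,Report} into a guarantee that also covers sources not yet modeled. The guarantee does not rely on correlated noise in the triangle, and it leaves the mean orientation free to follow the geology.

Several questions remain outside its scope. The Fisher approximation does not describe multimodal posteriors. We have not treated long neutron-star inspirals, for which the Earth's rotation matters, nor counts at thresholds loose enough for cosmological evolution to matter. When the direction is unknown, we bound the localization volume but not the distance alone, and our bound for intrinsic parameters contains a waveform-dependent factor. The triangle keeps its null stream and its advantage for backgrounds at high frequency. Finally, $k=1.9$ is only a band average. Condition (\ref{k}) must be checked against the final sensitivity curves in the band of interest, and with this value it fails at kilohertz frequencies.

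\appendix

\section{Antenna patterns on the curved Earth}\label{app:A}

Let $x=\cos(\theta/2)\,e^{-i(\phi+\psi)/2}$ and $y=\sin(\theta/2)\,e^{i(\phi-\psi)/2}$. The complex polarization vector is
\[
\mathbf m=e^{-i\psi}(\mathbf e_\theta+i\mathbf e_\phi)=\big(x^2-y^2,\ i(x^2+y^2),\ -2xy\big).
\]
A horizontal L therefore has $z=D_{ij}m^im^j=e^{2i\alpha}x^4+e^{-2i\alpha}y^4$, which gives (\ref{Fid}). Put $\mu_\pm=(1\pm\mu)/2$, so that $|x|^2=\mu_+$ and $|y|^2=\mu_-$. Then $\av{|z|^2}=\av{\mu_+^4+\mu_-^4}=2/5$ and $\av{|z|^4}=\av{\mu_+^8+\mu_-^8+4\mu_+^4\mu_-^4}=8/35$. For any two L's this implies $\av P=4/5$ and $\av{P^2}\le32/35$.

For the 2L we take the polar axis midway between the two verticals. The local spinors are $C(x\pm ay,\ y\mp ax)$, where $C=(1+a^2)^{-1/2}$ and the upper sign refers to $I=1$. With $e_I=e^{2i\alpha_I}$,
\begin{align}\label{zI}
z_I/C^4={}&(e_I+a^4\bar e_I)\,x^4\pm4a(e_I-a^2\bar e_I)\,x^3y+6a^2(e_I+\bar e_I)\,x^2y^2\nonumber\\
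&\pm4a(a^2e_I-\bar e_I)\,xy^3+(a^4e_I+\bar e_I)\,y^4 .
\end{align}
The identity $\pm e_I=i(e^{4i\bar\alpha}\bar e_I-e_I\cos2\beta)/\sin2\beta$ and its conjugate bring this to the form (\ref{uv}), with
\begin{equation}\label{uvexp}
\begin{aligned}
u/C^4&=x^4-\bar b_3x^3y+6a^2x^2y^2-\bar b_1xy^3+a^4y^4,\\
v/C^4&=a^4x^4+b_1x^3y+6a^2x^2y^2+b_3xy^3+y^4,
\end{aligned}
\end{equation}
and
\begin{equation}
b_1=4ia\,\frac{e^{4i\bar\alpha}-a^2\cos2\beta}{\sin2\beta},\qquad b_3=4ia\,\frac{a^2e^{4i\bar\alpha}-\cos2\beta}{\sin2\beta}.
\end{equation}
Since $a\le1/20$ and $0\le\cos2\beta\le1/2$, these coefficients obey
\begin{equation}\label{bb}
|b_1|^2+36a^4\le1.009\,\epsilon,\qquad|b_3|^2\le0.253\,\epsilon,\qquad(|b_1|+|b_3|)^2<1/8 .
\end{equation}

We now prove (\ref{Lcurved}). We have $H=2T^2/P$, with $T={\rm Im}(z_1\bar z_2)$ and $P=|z_1|^2+|z_2|^2$. The five monomials in (\ref{zI}) are orthogonal under the average over $\phi$. Let $\omega=(1-\mu^2)/(1+\mu^2)=2\mu_+\mu_-/(\mu_+^2+\mu_-^2)$. For real $A$ and $B$ we have ${\rm Im}[(Ae_1+B\bar e_1)(A\bar e_2+Be_2)]=(A^2-B^2)\sin2\beta$, and so
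\begin{equation}
\av T_\phi=C^8\sin2\beta\;s\mu\,(1-a^4)(1+a^4-8a^2\omega).
\end{equation}
Similarly,
\begin{align}
\av P_\phi&\le2C^8\big[(1+a^4)^2(\mu_+^4+\mu_-^4)+16a^2(1+a^2)^2\mu_+\mu_-(\mu_+^2+\mu_-^2)+144a^4\mu_+^2\mu_-^2\big]\nonumber\\
&\le C^8\,(s^2+\mu^2)\,(1+a^4)^2(1+17a^2\omega),
\end{align}
where we used $2\mu_+^2\mu_-^2\le\mu_+\mu_-(\mu_+^2+\mu_-^2)\le\omega(\mu_+^4+\mu_-^4)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Hphi}
\av H_\phi\ge\frac{2\av T_\phi^2}{\av P_\phi}\ge\sin^22\beta\;H^{\rm id}\,(1-4.01a^2-33a^2\omega).
\end{equation}

Since $H^{\rm id}\le s|\mu|$, we have $\av{H^{\rm id}\omega}\le1/8$. The mean of $\omega$ with weight $H^{\rm id}$ is thus below $0.345$. The same bound holds with weight $(H^{\rm id})^{3/2}$, because $H^{\rm id}$ increases with $|\mu|$ while $\omega$ decreases. We apply Jensen's inequality, first in $\phi$ and then in $\mu$, to the $p$-th power of (\ref{Hphi}). As $4.01+33\times0.345<16$, this gives (\ref{Lcurved}).

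\section{Geometric mean over the four equivalent directions}\label{app:B}

Here we prove (\ref{Lam}). For unit spinors let $[\xi,\xi']=xy'-yx'$. Its modulus is the sine of half the angle between the two directions. Factor
\[
Q=v-Ru=\ell\prod_{j=1}^4[\xi,\xi_j],\qquad N=|\ell|^2 .
\]
By the definitions of the resultant and of the discriminant,
\begin{equation}
|\Res(u,v)|=|\Res(u,Q)|=N^2\prod_j|u(\xi_j)|,\qquad|\Disc Q|=N^3\prod_{i<j}|[\xi_i,\xi_j]|^2 .
\end{equation}
Expanding $Q/u$ near $\xi_j$ gives $|R'(\xi_j)|=|\ell|\prod_{i\ne j}|[\xi_j,\xi_i]|\big/\big(2|u(\xi_j)|\big)$. Hence
\[
\prod_j|R'(\xi_j)|=\frac{N\,|\Disc Q|}{16\,|\Res(u,v)|}.
\]
For the flat pair, with $|R|=\sigma^2$, we have $|\Res|=1$, $N=(1+\sigma)^4$ and $|\Disc Q|=256|R|^3$. Therefore
\begin{equation}\label{Lexact}
\Lambda=|\Res(u,v)|^{(p-r)/2}\;\Upsilon^{r/2}\;\nu^{-(p-r/2)},\qquad
\Upsilon=\frac{|\Disc Q|}{256|R|^3},\qquad\nu=\frac N{(1+\sigma)^4}.
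\end{equation}

Write $Q=C^4\sum_jq_jx^{4-j}y^j$. From (\ref{uvexp}),
\begin{equation}
q_0=a^4-R,\quad q_1=b_1+R\bar b_3,\quad q_2=6a^2(1-R),\quad q_3=b_3+R\bar b_1,\quad q_4=1-a^4R .
\end{equation}
These satisfy $\overline{q_j(1/\bar R)}=(-1)^{j+1}q_{4-j}(R)/R$. Under $R\to1/\bar R$ the roots thus go to their antipodes and $|\ell|$ is divided by $|R|$, so $\Upsilon$ and $\nu$ are unchanged. It is then enough to treat $\sigma\le1$, that is, $\mu\ge0$. We bound the three factors of (\ref{Lexact}) in turn.

\paragraph{The resultant.}
The zeros of $z_I$ are the four directions along the two bisectors of the arms of detector $I$. Hence $|\Res(z_1,z_2)|$ is a fixed constant times $\prod\sin^2\vartheta$, where $\vartheta$ runs over the four angles between a bisector of one detector and a bisector of the other. The linear map (\ref{uv}) is the same for the tilted and the flat pair, so
\[
|\Res(u,v)|=\frac{\prod\sin^2\vartheta}{\sin^4\beta\,\cos^4\beta}.
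\]
With $t=\sin^2(\eta/2)<0.01$, the four cosines are, up to sign,
\[
(1-t)\cos\beta\pm t\sin2\bar\alpha,\qquad(1-t)\sin\beta\pm t\cos2\bar\alpha .
\]
Let $B$ stand for $\cos\beta$ or $\sin\beta$, so that $B^2\ge1/4$. The corresponding two factors $\sin^2\vartheta$ have a product of at least
\begin{align*}
\prod_\pm\big[(1\pm(1-t)B)^2-t^2\big]&=(1-B^2)^2(1-t)^2\Big(1+t^2+2t\,\frac{1+B^2}{1-B^2}\Big)\\
&\ge(1-B^2)^2(1-2t)\Big(1+\frac{10t}3\Big)\ge(1-B^2)^2 .
\end{align*}
Thus $|\Res(u,v)|\ge1$. In particular $u$ and $v$ have no common zero, and $R$ does have degree four.

\paragraph{The discriminant.}
$\Disc Q$ is a polynomial in $R$. By Jensen's formula, the mean of $\ln\Upsilon$ over $\arg R$ is a convex function of $\ln|R|$. It is also even, so it is smallest at $|R|=1$. We use the classical expression $\Disc Q=256\,C^{24}(I^3-27J^2)$, where
\[
I=q_0q_4-\frac{q_1q_3}4+\frac{q_2^2}{12},\qquad
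J=\frac{q_0q_2q_4}6+\frac{q_1q_2q_3}{48}-\frac{q_0q_3^2+q_1^2q_4}{16}-\frac{q_2^3}{216}.
\]
On $|R|=1$ we have $q_0=-R\bar q_4$, $q_3=R\bar q_1$ and $q_2=-R\bar q_2$. The three terms of $I$ then have the same phase. Put $\tau=|q_1|^2$, which is below $1/8$ by (\ref{bb}). We find $|I|\ge1-2a^4+\tau/4$ and $|J|\le2.01a^2+0.13\tau$. It follows that
\[
|I^3-27J^2|\ge\Big(1-6a^4+\frac{3\tau}4\Big)-\Big(219a^4+\frac\tau8\Big)\ge1-225a^4\ge C^2 .
\]
Hence $\av{\ln\Upsilon}_\phi\ge26\ln C$ on every circle $|R|=\sigma^2$.

\paragraph{The normalization.}
If $\zeta_j=y_j/x_j$ are the roots, then $N=C^8|q_4|^2\prod_j(1+|\zeta_j|^2)$. The $\zeta_j$ are the eigenvalues of a scaled companion matrix $A$. Its superdiagonal entries are $\sqrt\sigma$, its last row is
\[
-\big(q_0\sigma^{-3/2},\ q_1\sigma^{-1},\ q_2\sigma^{-1/2},\ q_3\big)/q_4,
\]
and its other entries vanish. Weyl's inequality~\cite{Weyl} states that $\prod_j(1+|\zeta_j|^2)\le\det(1+A^\dagger A)$. Since $A^\dagger A$ is ${\rm diag}(0,\sigma,\sigma,\sigma)$ plus a matrix of rank one, we get
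\[
N\le C^8(1+\sigma)^3\Big[|q_4|^2+\frac{|q_0|^2}{\sigma^3}+\frac{\sigma^{-2}|q_1|^2+\sigma^{-1}|q_2|^2+|q_3|^2}{1+\sigma}\Big].
\]
The mean over $\arg R$ removes the cross terms, leaving
\[
\frac{\av\nu_\phi}{C^8}\le1+a^8\,\frac{\sigma^4+\sigma^{-3}}{1+\sigma}
+\frac{|b_1|^2(\sigma^{-2}+\sigma^4)+36a^4(\sigma^{-1}+\sigma^3)+|b_3|^2(1+\sigma^2)}{(1+\sigma)^2}.
\]
Now $\sigma^{-1}+\sigma^3\le\sigma^{-2}+\sigma^4=(1+\sigma)^2W$ and $1+\sigma^2=(1+\sigma)^2s$, while the coefficient of $a^8$ is at most $\sigma^{-3}$. With (\ref{bb}), this gives $\av\nu_\phi\le C^8(1+E)$. By concavity of the logarithm, $\av{\ln\nu}_\phi\le\ln[C^8(1+E)]$.

\medskip
Inserting the three estimates in (\ref{Lexact}), we obtain
\[
\exp\av{\ln\Lambda}_\phi\ge C^{\,17r-8p}\,(1+E)^{-(p-r/2)} .
\]
The cases needed are $(p,r)=(1,0)$, $(3/2,1/2)$ and $(3/2,0)$. In each of them the exponent of $C$ is negative. Since $C\le1$, this proves (\ref{Lam}).

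\end{document}
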